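\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{intropro}{Proposition}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\cc{{\mathbb C}}
\def\qq{{\mathbb Q}}
\def\zz{{\mathbb Z}}
\def\pp{{\mathbb P}}
\def\Osh{{\mathcal O}}
\def\R{{\mathcal R}}
\def\mm{{\mathfrak m}}
\def\Cl{\operatorname{Cl}}
\def\Pic{\operatorname{Pic}}
\def\CH{\operatorname{CH}}
\def\Bl{\operatorname{Bl}}
\def\Alb{\operatorname{Alb}}
\def\ord{\operatorname{ord}}
\def\gr{\operatorname{gr}}

\begin{document}

\title{Cox rings and zero-cycles}
\author{Claude}
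\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that finite generation of a Cox ring forces relations in the
Chow group of zero-cycles. In particular, if the blowing-up of a smooth
complex projective variety $X$ at a very general point is a Mori dream
space, then $\CH_0(X)=\zz$, so that $X$ has no holomorphic forms of
positive degree. We also prove that Mori dream surfaces have the
Beauville--Voisin property, and deduce that very general complete
intersection surfaces of high degree in a variety of Picard number at
least two are never Mori dream spaces. Finally, we show that the
blowing-up of a smooth complete intersection in projective space at a
very general point is a Mori dream space exactly when the complete
intersection is Fano.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a normal $\qq$-factorial complex projective variety with
finitely generated divisor class group. One calls $X$ a {\em Mori dream
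space} if its {\em Cox ring}
\[
 \R(X)=\bigoplus_{[D]\in\Cl(X)}H^0(X,\Osh_X(D))
\]
is a finitely generated algebra (see~\cite{HK,ADHL}). A basic problem
is to decide when this property survives the blowing-up of a single
general point. For toric varieties the problem has received much
attention (see for instance~\cite{GNW,CT,GK}). The description by Laface
and Ugaglia~\cite{LU17} of the Cox ring of a generic fiber turns negative
answers into new examples on fiber spaces.

Outside the toric case much less is known. Artebani and Laface~\cite{AL}
showed that the blowing-up of a very general quartic surface at a very
general point is not a Mori dream space. Cao~\cite{Cao} has recently
proved that very general surfaces of degree $d\geq4$ in $\pp^3$ have
maximal Seshadri constants, which gives the same conclusion when $d$ is
not a square. In any dimension, OpenAI's theorem on multipoint Seshadri
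constants implies that finite generation fails after blowing up
{\em sufficiently many} very general points (see~\cite{LU26}). These
arguments require one to locate part of the boundary of the nef cone,
which is seldom possible for one point on a given variety.

In this paper we give an obstruction to finite generation that needs no
knowledge of the cones of divisors. It takes values in the Chow group
$\CH_0(X)_\qq=\CH_0(X)\otimes\qq$ of zero-cycles modulo rational
equivalence, and it comes from the following statement.

\begin{intropro}
\label{main:propo}
Let $X$ be a normal projective variety of dimension $n\geq1$ over an
algebraically closed field. Let $L$ be a semiample Cartier divisor and
$E$ a non-zero effective Cartier divisor on $X$. If the algebra
\[
 \bigoplus_{a,b\geq0}H^0(X,\Osh_X(aL-bE))
\]
is finitely generated, then there is $\gamma\in\CH_1(X)_\qq$ such that
$L^n=E\cdot\gamma$ in $\CH_0(X)_\qq$. In particular $L^n$ is represented
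by a $\qq$-cycle supported on $E$.
\end{intropro}

The conclusion is most restrictive when $E$ can be contracted to a point.
Let us say that $p\in X$ is a {\em Mori dream point} if the blowing-up
$\Bl_pX$ is a Mori dream space. Our main result is the following.

\begin{introthm}
\label{main:thm}
Let $X$ be a smooth complex projective variety of dimension $n\geq2$.
\begin{enumerate}
\item[(i)] If $p$ is a Mori dream point, then for all divisors
$D_1,\dots,D_n$ on $X$
\[
 D_1\cdots D_n=\deg(D_1\cdots D_n)\,[p]
 \qquad\text{in }\CH_0(X)_\qq .
\]
\item[(ii)] If $\CH_0(X)\neq\zz$, for instance if $H^0(X,\Omega^k_X)\neq0$
for some $k>0$, then the Mori dream points lie in a countable union of
proper subvarieties. Thus the blowing-up of $X$ at a very general point
is not a Mori dream space.
\end{enumerate}
\end{introthm}

No generality is required of $X$. The theorem applies to every K3
surface, every Calabi--Yau or hyperk\"ahler manifold, and every variety
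of positive geometric genus. It extends to all dimensions the mechanism
of Rees's counterexample to Zariski's problem~\cite{Re}, which rests on
a non-torsion point of an elliptic curve.

In general the vanishing of the obstruction does not imply finite
generation (see Remark~\ref{rem:converse}). For complete intersections
and very general points it does, and we obtain a full answer in all
dimensions and degrees.

\begin{introthm}
\label{ci:thm}
Let $X\subseteq\pp^N$ be any smooth complete intersection of dimension
$n\geq2$ and multidegree $(d_1,\dots,d_c)$. The blowing-up of $X$ at a
very general point is a Mori dream space if and only if
$d_1+\dots+d_c\leq N$, that is, if and only if $X$ is Fano.
\end{introthm}

Proposition~\ref{main:propo} also restricts Mori dream spaces that are
not given as blowing-ups. On a smooth Mori dream surface all products of
two divisors are proportional in $\CH_0(S)_\qq$
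(Corollary~\ref{cor:bv}), as Beauville and Voisin~\cite{BV} proved for K3
surfaces. Together with Nori's connectivity theorem, this shows that a
very general complete intersection surface of high multidegree, in any
smooth variety of Picard number at least two, is not a Mori dream space
(Corollary~\ref{cor:nori}). So the Lefschetz theorems for Cox rings
(see e.g.~\cite{Jow}) have no analogue for surfaces of high degree, a
phenomenon found by Ottem~\cite{Ot} in $\pp^1\times\pp^2$.

The idea behind Proposition~\ref{main:propo} is to regard the volume of
$L-tE$ as a zero-cycle rather than a number. By
Boucksom--Favre--Jonsson~\cite{BFJ} and
Lazarsfeld--Musta\c t\u a~\cite{LM}, the derivative of the numerical volume in the direction
of $E$ is an intersection number with $E$. This is closely related to the
orthogonality of Zariski decompositions~\cite{BDPP}. Under finite
generation the same formula holds modulo rational equivalence, and it can
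be integrated in finitely many steps, from $t=0$ to the value of $t$
where the volume vanishes.

Section~\ref{sec:pre} recalls what we need about Cox rings and
zero-cycles. In Section~\ref{sec:mob} we study the fixed and mobile parts
of the divisors $L-tE$. Proposition~\ref{main:propo} is proved in
Section~\ref{sec:propo} and Theorem~\ref{main:thm} in
Section~\ref{sec:thm}. Section~\ref{sec:fib} deals with very general
fibers of morphisms, and Section~\ref{sec:ci} with blowing-ups of
complete intersections.

\section{Preliminaries}
\label{sec:pre}

Except in Section~\ref{sec:mob} and in the proof of
Proposition~\ref{main:propo}, we work over $\cc$. A property holds at a
{\em very general} point if it holds outside a countable union of proper
closed subvarieties.

\subsection{Section rings}
Given Cartier divisors $D_1,\dots,D_k$ on a projective variety $X$, we set
\[
 R(X;D_1,\dots,D_k)=\bigoplus_{m_1,\dots,m_k\geq0}
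 H^0(X,\Osh_X(m_1D_1+\dots+m_kD_k)).
\]
We use the following standard properties of a Mori dream space $X$
(see~\cite{HK,ADHL}). All the rings $R(X;D_1,\dots,D_k)$ are finitely
generated, and numerical and $\qq$-linear equivalence of divisors agree.
The pseudoeffective cone is spanned by finitely many prime divisors, and
the nef cone by finitely many semiample divisors.

If $X$ is smooth, $H$ is an ample divisor and $p\in X$, we write
\[
 R(X,H,p)=\bigoplus_{a,b\geq0}H^0(X,\Osh_X(aH)\otimes\mm_p^b).
\]
This is the ring $R(\Bl_pX;\pi^*H,-E)$, where $\pi$ is the blowing-up
map and $E$ is the exceptional divisor. If $X$ is a curve, then $\pi$ is
the identity and $E=p$.

\subsection{Zero-cycles}
Products of Cartier divisors are taken in the Chow groups, as
in~\cite[Chapter~2]{Fu}, and we write $\deg$ when we mean the
intersection number. We say that $\CH_0(X)=\zz$ if the degree map is an
isomorphism.

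\begin{remark}
\label{rem:eff}
Let $V$ be a $k$-dimensional subvariety of a projective variety, and let
$M_1,\dots,M_k$ be base point free Cartier divisors. Cutting with general
members of the systems $|M_i|$ shows that $M_1\cdots M_k\cdot[V]$ is the
class of an effective zero-cycle. Hence this class is zero as soon as its
degree is zero.
\end{remark}

We recall the spreading principle of Bloch and Srinivas (see~\cite{BS}
and~\cite[\S3.1]{Vo2}).

\begin{theorem}
\label{spread}
Let $\mathcal X\to T$ be a smooth projective morphism of smooth
varieties, of relative dimension $n$, and let $Z\in\CH^n(\mathcal X)$.
The set of $t\in T$ such that $Z|_{\mathcal X_t}=0$ in
$\CH_0(\mathcal X_t)_\qq$ is a countable union of closed subvarieties.
If it is the whole of $T$, then there is a dense open $U\subseteq T$ such
that $Z|_{\mathcal X_U}=0$ in $\CH^n(\mathcal X_U)_\qq$.
\end{theorem}

For a smooth projective variety $X$ of dimension $n$ with an ample
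divisor $H$, let
\[
 \Sigma(X,H)=\{p\in X\,:\,H^n=\deg(H^n)\,[p]\text{ in }\CH_0(X)_\qq\}.
\]
The next lemma collects well known consequences of the theorems of
Mumford~\cite{Mu} and Roitman~\cite{Ro}.

\begin{lemma}
\label{sigma}
The following hold:
\begin{enumerate}
\item[(i)] $\Sigma(X,H)$ is a countable union of closed subvarieties;
\item[(ii)] every holomorphic form of positive degree on $X$ restricts to
zero on the smooth locus of any subvariety contained in $\Sigma(X,H)$;
\item[(iii)] $\Sigma(X,H)=X$ if and only if $\CH_0(X)=\zz$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Theorem~\ref{spread} for the first projection of $X\times X$
and the cycle $\deg(H^n)\Delta-X\times H^n$, where $\Delta$ is the
diagonal.

For (ii), let $\imath\colon W\to X$ be a resolution of such a subvariety,
with graph $\Gamma_\imath$. By Theorem~\ref{spread}, a multiple of
$\deg(H^n)\Gamma_\imath-W\times H^n$ is rationally equivalent to a cycle
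which does not dominate $W$. Such a cycle induces the zero map
$H^0(X,\Omega_X^k)\to H^0(W,\Omega_W^k)$, and for $k>0$ so does
$W\times H^n$ (see~\cite[\S10.2]{Vo1}). Thus $\imath^*=0$ on $k$-forms.

For (iii), suppose $\Sigma(X,H)=X$. Then all zero-cycles of degree zero
are torsion. They surject onto $\Alb(X)$, so $\Alb(X)=0$. By Roitman's
theorem~\cite{Ro} the torsion of $\CH_0(X)$ injects into $\Alb(X)$, hence
$\CH_0(X)=\zz$. The converse is clear.
\end{proof}

\section{Fixed and mobile parts}
\label{sec:mob}

In this section $X$, $L$ and $E$ are as in Proposition~\ref{main:propo},
and we assume in addition that $L$ is big. We decompose the divisors
$L-tE$ into mobile and fixed parts on a single birational model. Such
decompositions are familiar from~\cite{HK} and~\cite[\S4]{ELMNP}. We give
the details because we need an equality of cycle classes at the end.

\begin{construction}
\label{con:model}
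Let $R=R(X;L,-E)$ and $R_{a,b}=H^0(X,\Osh_X(aL-bE))$. Since $R_{0,b}=0$
for $b>0$, the algebra $R$ is generated by finitely many non-zero
elements $s_i\in R_{a_i,b_i}$ with $a_i>0$. We call $b_i/a_i$ the
{\em slope} of $s_i$. Some multiple of $L$ has a section, so the distinct
slopes are rational numbers
\[
 0=t_0<t_1<\dots<t_m .
\]
We have $R_{a,b}=0$ whenever $b>at_m$. Bigness is an open condition, so
$L-t_mE$ is not big, and in particular $m\geq1$. On the other hand
$L-t_mE$ has an effective multiple, so $L-tE$ is big for $0\leq t<t_m$.

Fix a positive integer $q$, divisible enough that $|qL|$ is base point
free, the numbers $qt_j$ are integers, and the following hold for
every~$j$:
\begin{enumerate}
\item[(a)] each generator of slope $t_j$ has a power of degree $(q,qt_j)$;
\item[(b)] if $s_i$ has slope less than $t_j$ and $s_{i'}$ has slope
greater than $t_j$, then some monomial in $s_i$ and $s_{i'}$ has degree
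$(q,qt_j)$.
\end{enumerate}
Let $\mu\colon X'\to X$ be the normalized blowing-up of the product of
the base ideals of the systems $|qL-qt_jE|$, for $0\leq j\leq m$. Then
\begin{equation}
\label{eq:MN}
 \mu^*(qL-qt_jE)=M_j+N_j,
\end{equation}
where $M_j$ is a base point free Cartier divisor and the effective
Cartier divisor $N_j$ is the fixed part of the pulled back system. Note
that $M_0=q\mu^*L$ and that $M_m$ is not big.
\end{construction}

\begin{lemma}
\label{linear}
Let $0\leq j<m$ and put $M=M_j+M_{j+1}$ and $N=N_j+N_{j+1}$. Then for
every $k\geq1$ the inclusion
\[
 H^0(X',\Osh_{X'}(kM))\subseteq H^0(X',\Osh_{X'}(kM+kN))
\]
is an equality.
\end{lemma}

\begin{proof}
Let $G$ be a prime divisor of $X'$. For a non-zero $s\in R_{a,b}$ with
$a>0$, let $\ord_G(s)$ be the multiplicity of $G$ in the zero divisor of
$\mu^*s$, and put
\[
 P(s)=\bigl(b/a,\ \ord_G(s)/a\bigr)\in\qq^2 .
\]
Let $\varphi\colon[0,t_m]\to\mathbb R$ be the function whose graph is the
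lower boundary of the convex hull of the points $P(s_i)$. It is affine on
each interval $[t_l,t_{l+1}]$. If $s$ is a monomial in the generators,
then $P(s)$ is a convex combination of the $P(s_i)$. Since $R_{a,b}$ is
spanned by monomials, we get
\begin{equation}
\label{eq:ord}
 \ord_G(s)\geq a\,\varphi(b/a)
 \qquad\text{for every non-zero }s\in R_{a,b}.
\end{equation}
The point $(t_l,\varphi(t_l))$ is either one of the $P(s_i)$, or an
interior point of a segment joining two of them with different first
coordinates. By (a) and (b) it equals $P(s)$ for a monomial $s$ of degree
$(q,qt_l)$. Together with~\eqref{eq:ord}, this shows that the
multiplicity of $G$ in $N_l$ is $q\varphi(t_l)$.

Since $X$ is normal, every non-zero section of $kM+kN$ is of the form
$\mu^*s$, with $s\in R$ of degree $(2kq,\,kq(t_j+t_{j+1}))$.
By~\eqref{eq:ord},
\[
 \ord_G(s)\geq 2kq\,\varphi\Bigl(\frac{t_j+t_{j+1}}2\Bigr)
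 =kq\,\varphi(t_j)+kq\,\varphi(t_{j+1}),
\]
and the right hand side is the multiplicity of $G$ in $kN$. This holds
for every $G$ and $X'$ is normal, so $\mu^*s$ vanishes along $kN$.
\end{proof}

For $0\leq j<m$ let us define the class
\[
 \Gamma_j=\sum_{i=0}^{n-1}M_j^{\,i}\cdot M_{j+1}^{\,n-1-i}\cdot[X']
 \ \in\ \CH_1(X').
\]

\begin{lemma}
\label{orth}
We have $N_j\cdot\Gamma_j=N_{j+1}\cdot\Gamma_j=0$ in $\CH_0(X')$.
\end{lemma}

\begin{proof}
Let $M$ and $N$ be as in Lemma~\ref{linear}. The divisor $M+N$ is big,
because $(t_j+t_{j+1})/2<t_m$. By that lemma $M$ is big as well. Since
$M$ is base point free, there are a birational morphism $g\colon X'\to Z$
onto a normal projective variety and an ample line bundle $A$ on $Z$ with
$\Osh_{X'}(M)\simeq g^*A$.

We claim that $g$ contracts every component $G$ of $N$. Otherwise $g(G)$
is a divisor, and $g$ is an isomorphism over its generic point because
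$Z$ is normal. Then the inclusion $\Osh_Z\subseteq g_*\Osh_{X'}(N)$ is
strict. Twisting by $A^{\otimes k}$ with $k\gg0$ gives
\[
 h^0(X',kM)<h^0(X',kM+N)\leq h^0(X',kM+kN),
\]
which contradicts Lemma~\ref{linear}.

The claim implies that, for every component $G$ of $N$,
\[
 0=\deg(M^{n-1}\cdot[G])=\sum_{i=0}^{n-1}\binom{n-1}{i}
 \deg\bigl(M_j^{\,i}\cdot M_{j+1}^{\,n-1-i}\cdot[G]\bigr).
\]
All the terms are non-negative, so all of them vanish. By
Remark~\ref{rem:eff} each class
$M_j^{\,i}\cdot M_{j+1}^{\,n-1-i}\cdot[G]$ is zero in $\CH_0(X')$. The
cycles $[N_j]$ and $[N_{j+1}]$ are sums of components of $N$, so the
statement follows from the commutativity of products of Cartier divisors
\cite[\S2.4]{Fu}.
\end{proof}

\section{Proof of Proposition~\ref{main:propo}}
\label{sec:propo}

We now sum the contributions of the intervals $[t_j,t_{j+1}]$, and then
draw two consequences for Mori dream spaces.

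\begin{proof}[Proof of Proposition~\ref{main:propo}]
If $L$ is not big, then $\deg(L^n)=0$. Remark~\ref{rem:eff}, applied to a
base point free multiple of $L$, gives $L^n=0$ in $\CH_0(X)_\qq$, and we
take $\gamma=0$.

Suppose that $L$ is big, and use the notation of Section~\ref{sec:mob}.
By~\eqref{eq:MN},
\[
 M_j-M_{j+1}=q(t_{j+1}-t_j)\,\mu^*E+N_{j+1}-N_j .
\]
Therefore Lemma~\ref{orth} gives, in $\CH_0(X')$,
\[
 M_j^n-M_{j+1}^n=(M_j-M_{j+1})\cdot\Gamma_j
 =q(t_{j+1}-t_j)\,\mu^*E\cdot\Gamma_j .
\]
Adding these equalities we obtain
\[
 M_0^n-M_m^n=\mu^*E\cdot\Gamma,
 \qquad\text{where}\quad
 \Gamma=\sum_{j=0}^{m-1}q(t_{j+1}-t_j)\,\Gamma_j .
\]
The divisor $M_m$ is base point free and not big, so $M_m^n=0$ by
Remark~\ref{rem:eff}. Since $M_0=q\mu^*L$, the projection formula yields
$q^nL^n=E\cdot\mu_*\Gamma$ in $\CH_0(X)$.
\end{proof}

\begin{corollary}
\label{cor:centre}
Let $\pi\colon Y\to X$ be a birational morphism from a Mori dream space
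to a smooth projective variety of dimension $n$, and let $E$ be a prime
divisor of $Y$. Then every product of $n$ divisors on $X$ lies in the
image of $\CH_0(\pi(E))_\qq\to\CH_0(X)_\qq$.
\end{corollary}

\begin{proof}
Let $V$ be this image, and choose $e>0$ such that $eE$ is Cartier. If $H$
is ample on $X$, then $R(Y;\pi^*H,-eE)$ is finitely generated. By
Proposition~\ref{main:propo} the class $(\pi^*H)^n$ is supported on $E$,
so that $H^n\in V$.

Now let $D_1,\dots,D_n$ be any divisors on $X$. The polynomial map
\[
 \qq^n\to\CH_0(X)_\qq/V,\qquad
 (x_1,\dots,x_n)\mapsto(H+x_1D_1+\dots+x_nD_n)^n
\]
vanishes for all small rational $x_i$, hence identically. The coefficient
of $x_1\cdots x_n$ is $n!\,D_1\cdots D_n$.
\end{proof}

\begin{corollary}
\label{cor:bv}
Let $S$ be a smooth Mori dream surface. There is a class
$o_S\in\CH_0(S)_\qq$ such that $D\cdot D'=\deg(D\cdot D')\,o_S$ for all
divisors $D,D'$ on $S$.
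\end{corollary}

\begin{proof}
It is enough to prove that the products $D\cdot D'$ span a subspace of
dimension one. This is clear if the Picard number $\rho$ is one. If
$\rho\geq2$, let $C$ be an irreducible curve spanning an extremal ray of
the pseudoeffective cone. The dual facet of the nef cone contains
$\rho-1$ linearly independent base point free divisors $A_i$, with
$\deg(A_i\cdot C)=0$. By Remark~\ref{rem:eff} we have $A_i\cdot C=0$ in
$\CH_0(S)$. Hence $V=C\cdot\Pic(S)_\qq$ has dimension one.
Proposition~\ref{main:propo} with $E=C$ shows that $L^2\in V$ for every
ample $L$. As in the previous proof, all products lie in $V$.
\end{proof}

\section{Proof of Theorem~\ref{main:thm}}
\label{sec:thm}

We first isolate a statement about a single bigraded algebra, which will
also be applied to fibers in the next section.

\begin{lemma}
\label{point}
Let $X$ be a smooth projective variety of dimension $n\geq1$, let $H$ be
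an ample divisor and let $p\in X$. If $R(X,H,p)$ is finitely generated,
then $p\in\Sigma(X,H)$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{main:propo} to $\Bl_pX$, the pullback of $H$ and
the exceptional divisor, and push the resulting equality forward to $X$.
It follows that $H^n$ is a rational multiple of $[p]$ in $\CH_0(X)_\qq$.
The coefficient is found by taking degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Part (i) is Corollary~\ref{cor:centre} for $\Bl_pX\to X$ and its
exceptional divisor.

To prove (ii), fix an ample divisor $H$. By Lemma~\ref{point} every Mori
dream point belongs to $\Sigma(X,H)$. If $\CH_0(X)\neq\zz$, then by parts
(i) and (iii) of Lemma~\ref{sigma} this set is a countable union of proper
subvarieties. Parts (ii) and (iii) of the same lemma show that a non-zero
holomorphic form of positive degree forces $\CH_0(X)\neq\zz$.
\end{proof}

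\begin{remark}
\label{rem:more}
By Corollary~\ref{cor:centre}, if $p\notin\Sigma(X,H)$ then no projective
birational model $Y\to X$ with a divisor contracted to $p$ is a Mori
dream space. This covers weighted and iterated blowing-ups at $p$.
Moreover Lemma~\ref{sigma}\,(ii) bounds the size of $\Sigma(X,H)$. For
example, the Mori dream points of a hyperk\"ahler manifold of dimension
$2k$ lie on countably many subvarieties of dimension at most $k$. On a K3
surface they all represent the Beauville--Voisin class.
\end{remark}

\begin{remark}
\label{rem:converse}
The condition $\CH_0(X)=\zz$ does not imply that a very general point is
a Mori dream point. Counterexamples are the toric resolutions of the
weighted projective planes of~\cite{GNW,GK}. In the other direction, we
do not know whether a variety whose very general point is a Mori dream
point must be rationally connected. Corollary~\ref{cor:surf} shows which
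case remains open for surfaces.
\end{remark}

\section{Very general fibers}
\label{sec:fib}

Finite generation passes from the total space of a morphism to its very
general fibers, as long as one considers only divisors coming from the
total space. This principle is taken from~\cite{LU17}. In this section we
combine it with the obstruction above, and then we look at the very
general fiber of a universal family of complete intersections.

\begin{corollary}
\label{cor:diag}
Let $X$ be a smooth projective variety of dimension at least two. If the
blowing-up $Y$ of $X\times X$ along the diagonal is a Mori dream space,
then $\CH_0(X)=\zz$.
\end{corollary}

\begin{proof}
Let $H_1,H_2$ be the pullbacks to $Y$ of an ample divisor $H$ from the
two factors, and let $E$ be the exceptional divisor. The fiber over $p$ of
the first projection $f\colon Y\to X$ is $\Bl_pX$. For very general $p$,
the formation of $f_*\Osh_Y(aH_2-bE)$ commutes with base change at $p$
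for all $a,b\geq0$. Each of these sheaves becomes globally generated after
twisting by a multiple of $H$. Hence restriction to the fiber, together
with a trivialization of $\Osh_X(H)$ at $p$, gives a surjection of algebras
\[
 R(Y;H_2,-E,H_1)\to R(X,H,p).
\]
By Lemma~\ref{point} a very general point lies in $\Sigma(X,H)$, and we
conclude by Lemma~\ref{sigma}.
\end{proof}

The next result makes the obstruction effective on many varieties with
$\CH_0(X)=\zz$.

\begin{corollary}
\label{cor:fib}
Let $f\colon X\to Y$ be a surjective morphism of projective varieties
with connected fibers, where $X$ is smooth of dimension at least two. Let
$U\subseteq Y$ be a smooth dense open subset over which $f$ is smooth. If
some fiber $F$ over $U$ has $\CH_0(F)\neq\zz$, then the blowing-up of $X$
at a very general point is not a Mori dream space.
\end{corollary}

\begin{proof}
Let $H$ and $A$ be ample divisors on $X$ and $Y$. Put $X_U=f^{-1}(U)$,
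and denote by $F_p$ the fiber of $f$ through $p\in X_U$. The first
projection
\[
 \mathrm{pr}_1\colon X_U\times_UX_U\to X_U
\]
is smooth and projective, its fiber over $p$ is $F_p$, and the diagonal
$\Delta$ is a section. Let $r=\dim F$. Theorem~\ref{spread}, applied to
the cycle $\deg(H^r\cdot F)\Delta-\mathrm{pr}_2^*H^r$, shows that
\[
 \Sigma=\{p\in X_U\,:\,p\in\Sigma(F_p,H|_{F_p})\}
\]
is a countable union of closed subvarieties. They are proper, since
$\Sigma$ does not contain $F$ by Lemma~\ref{sigma}\,(iii).

For very general $p$, the direct images under $\mathrm{pr}_1$ of all the
flat sheaves $\mathrm{pr}_2^*\Osh_X(aH)\otimes\mathcal I_\Delta^b$ commute
with base change at $p$. Fix such a point $p\notin\Sigma$ and put
$y=f(p)$. We claim that for all $a,b\geq0$ the restriction map
\begin{equation}
\label{eq:res}
 f_*\bigl(\Osh_X(aH)\otimes\mm_{X,p}^b\bigr)_y\to
 H^0\bigl(F_p,\Osh_{F_p}(aH)\otimes\mm_{F_p,p}^b\bigr)
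\end{equation}
is surjective. Since $f$ is smooth at $p$, there are an \'etale
neighborhood $(Y',y')$ of $y$ in $U$ and a morphism $\sigma\colon Y'\to X$
over $Y$ with $\sigma(y')=p$. By the choice of $p$, any section $s$ in
the target of~\eqref{eq:res} extends over a neighborhood of $p$ in $X_U$.
We pull this extension back by $\sigma$. After shrinking $Y'$ we get a
section of $aH$ on $Y'\times_YX$ which extends $s$ and vanishes to order
at least $b$ along the graph of $\sigma$, in particular at $(y',p)$. By
flat base change, \eqref{eq:res} becomes surjective after tensoring its
source with $\Osh_{Y',y'}$. The target is annihilated by the maximal
ideal of $\Osh_{Y',y'}$, whose residue field is $\cc$, so the claim follows.

The direct images in~\eqref{eq:res} are globally generated after twisting
by multiples of $A$. As in the previous proof we obtain a surjection
\[
 R(\Bl_pX;\pi^*H,-E,\pi^*f^*A)\to R(F_p,H|_{F_p},p).
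\]
The ring on the right is not finitely generated, by Lemma~\ref{point}.
Hence neither is the ring on the left.
\end{proof}

\begin{example}
Let $X$ be the blowing-up of $\pp^n$, with $n\geq3$, along a smooth
complete intersection of two hypersurfaces of degree $d\geq n+1$. It is a
rational Mori dream space of Picard number two. The pencil defines a
morphism $X\to\pp^1$ whose smooth fibers have positive geometric genus.
By Corollary~\ref{cor:fib}, the blowing-up of $X$ at a very general point
is not a Mori dream space.
\end{example}

\begin{corollary}
\label{cor:surf}
Let $S$ be a smooth projective surface whose very general point is a Mori
dream point. Then either $S$ is rational, or $S$ is of general type, has
$\CH_0(S)=\zz$ and admits no morphism onto a curve.
\end{corollary}

\begin{proof}
By Theorem~\ref{main:thm} we have $\CH_0(S)=\zz$ and $p_g(S)=q(S)=0$.
Suppose that $S$ maps onto a curve. By Corollary~\ref{cor:fib} the general
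fiber of the Stein factorization is rational, so $S$ is rational. By the
classification of surfaces, a surface with $p_g=q=0$ which is neither
rational nor of general type has an elliptic fibration. This case is
therefore excluded.
\end{proof}

\begin{corollary}
\label{cor:nori}
Let $Z$ be a smooth projective variety of dimension $c+2\geq3$ and Picard
number at least two, and let $H$ be a very ample divisor. If
$d_1,\dots,d_c$ are large enough, then the intersection $S$ of very
general members of $|d_1H|,\dots,|d_cH|$ is not a Mori dream space.
\end{corollary}

\begin{proof}
Let $T\subseteq\prod_i|d_iH|$ be the open set of smooth complete
intersections and let $\mathcal S\subseteq Z\times T$ be the universal
surface. Nori's connectivity theorem (\cite{No}, see
also~\cite[Chapter~8]{Vo1}) states that if the $d_i$ are large enough,
then for every smooth morphism $U\to T$ the restriction
\[
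 H^k(Z\times U,\qq)\to H^k(\mathcal S_U,\qq)
\]
is bijective for $k<4$ and injective for $k=4$.

Choose a numerically non-trivial divisor $A$ on $Z$ with
$\deg(A\cdot H^{c+1})=0$. By the hard Lefschetz theorem the class of
$A\cdot H$ in $H^4(Z,\qq)$ is not zero. By Nori's theorem its pullback to
$\mathcal S_U$ is not zero for any dense open $U\subseteq T$. Thus
Theorem~\ref{spread} shows that $A|_S\cdot H|_S\neq0$ in $\CH_0(S)_\qq$
for a very general fiber $S$. This class has degree zero, so $S$ is not a
Mori dream space by Corollary~\ref{cor:bv}.
\end{proof}

\section{Blowing-ups of complete intersections}
\label{sec:ci}

In this last section we prove Theorem~\ref{ci:thm}. In the Fano range we
exhibit generators of the Cox ring. They are the hypertangent sections
used by Pukhlikov~\cite{Pu} and, for Seshadri constants, by Ito and
Miura~\cite{IM}. For general hypersurfaces in toric varieties of Picard
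number two, presentations of this kind are due to Ottem~\cite{Ot} and to
Herrera, Laface and Ugaglia~\cite{HLU}.

\begin{construction}
\label{con:ci}
Let $X\subseteq\pp^N$ be a smooth complete intersection defined by forms
$F_1,\dots,F_c$ of degrees $d_1,\dots,d_c$, and let $S=\bigoplus_aS_a$ be
its homogeneous coordinate ring. Given $p\in X$, choose coordinates with
$p=[1:0:\dots:0]$ and write
\[
 F_i=\sum_{j=1}^{d_i}x_0^{d_i-j}f_{ij}(x_1,\dots,x_N),
 \qquad \deg f_{ij}=j .
\]
The {\em order} of $g\in S_a$ is the order of vanishing of $g/x_0^a$ at
$p$ on $X$. Let $S_a^{\geq b}$ be the space of elements of order at least
$b$, and let $\gr S=\bigoplus_{a,b}S_a^{\geq b}/S_a^{\geq b+1}$.

For $0\leq j\leq d_i$ put $g_{ij}=\sum_{l=1}^{j}x_0^{j-l}f_{il}\in S_j$.
Then $g_{i0}=g_{id_i}=0$ and
\begin{equation}
\label{eq:g}
 g_{ij}=x_0g_{i,j-1}+f_{ij}\qquad(1\leq j\leq d_i).
\end{equation}
The equation $F_i=0$ gives
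$x_0^{d_i-j}g_{ij}=-\sum_{l>j}x_0^{d_i-l}f_{il}$, so that $g_{ij}$ has
order at least $j+1$.
\end{construction}

\begin{proposition}
\label{regular}
Suppose that $\dim X\geq3$ and that the forms $f_{ij}$, for
$1\leq i\leq c$ and $1\leq j\leq d_i$, are a regular sequence in
$\cc[x_1,\dots,x_N]$. Then $p$ is a Mori dream point.
\end{proposition}

\begin{proof}
Introduce variables $y_{ij}$ for $1\leq j<d_i$, set $y_{i0}=0$, and let
\[
 B=\cc[x_0,\dots,x_N,\,y_{ij}]/\langle h_{ij}\rangle,
 \qquad h_{ij}=x_0y_{i,j-1}+f_{ij}\quad(1\leq j\leq d_i).
\]
We give $x_0$ bidegree $(1,0)$, the other $x_k$ bidegree $(1,1)$, and
$y_{ij}$ bidegree $(j,j+1)$. Then $h_{ij}$ has bidegree $(j,j)$. Send
$x_k$ and $y_{ij}$ to the classes of $x_k$ and $g_{ij}$ in the
corresponding pieces of $\gr S$. By~\eqref{eq:g}, $h_{ij}$ is sent to the
class of $g_{ij}$ in bidegree $(j,j)$, which is zero. We obtain a bigraded
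homomorphism $\beta\colon B\to\gr S$, and we claim that it is bijective.

Since $h_{ij}\equiv f_{ij}$ modulo $x_0$, the homogeneous elements $x_0$
and $h_{ij}$ form a regular sequence, in any order. In particular $x_0$
is not a zero divisor in $B$. After inverting $x_0$, the relations
$h_{ij}$ with $j\geq2$ eliminate the variables $y_{i,j-1}$, so that
\[
 B[x_0^{-1}]=\cc[x_0^{\pm1},x_1,\dots,x_N]/\langle f_{11},\dots,f_{c1}\rangle .
\]
As $X$ is smooth at $p$, the right hand side is
$(\gr_{\mm_p}\Osh_{X,p})[x_0^{\pm1}]$. Taking initial forms maps $\gr S$
to this ring, and the composition with $\beta$ is the localization
$B\to B[x_0^{-1}]$, as one checks on $x_0,\dots,x_N$. Hence $\beta$ is
injective. With respect to the first degree, the Hilbert series of $B$ is
\[
 \frac1{(1-t)^{N+1}}\prod_{i=1}^c
 \frac{\prod_{j=1}^{d_i}(1-t^j)}{\prod_{j=1}^{d_i-1}(1-t^j)}
 =\frac{\prod_{i=1}^c(1-t^{d_i})}{(1-t)^{N+1}} .
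\]
This is the Hilbert series of $S$, and hence of $\gr S$, which proves the
claim.

By the Lefschetz theorem, $\Cl(\Bl_pX)$ is freely generated by the
hyperplane class $H$ and the exceptional divisor $E$. Since $X$ is
projectively normal, the space of sections of $aH-bE$ is $S_a^{\geq b}$,
which equals $S_a$ for $b\leq0$. For fixed $a$ this space is zero when
$b$ is large. By the claim and descending induction on $b$, the Cox ring
is generated by the canonical section of $E$ and by
\[
 x_0\in H^0(H),\qquad x_1,\dots,x_N\in H^0(H-E),\qquad
 g_{ij}\in H^0(jH-(j+1)E). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ci:thm}]
Put $d=d_1+\dots+d_c$. If $d\geq N+1$, then $\omega_X=\Osh_X(d-N-1)$ has
a non-zero section, and Theorem~\ref{main:thm}\,(ii) applies.

Suppose $d\leq N$. If $n=2$, then $X$ is a del Pezzo surface of degree at
least three. Its blowing-up at a general point is again del Pezzo, hence
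a Mori dream space. If $n\geq3$, we conclude by
Proposition~\ref{regular} and the following lemma.
\end{proof}

\begin{lemma}
\label{lines}
With the notation of Construction~\ref{con:ci}, if
$d=d_1+\dots+d_c\leq N$ and $p\in X$ is general, then the $d$ forms
$f_{ij}$ are a regular sequence.
\end{lemma}

\begin{proof}
The zero locus $V\subseteq\pp^{N-1}$ of the $f_{ij}$ parametrizes the
lines of $X$ through $p$. In characteristic zero every line $\ell$
through a general point is free (see~\cite[\S II.3]{Ko}). Hence the
dimension of $V$ at $[\ell]$ is at most
\[
 h^0(\ell,\mathcal N_{\ell/X}(-1))=\deg\mathcal N_{\ell/X}=N-1-d .
\]
So the affine zero locus of the $f_{ij}$ in $\cc^N$ has dimension at most
$N-d$. This remains true if $V$ is empty, because $N-d\geq0$.
\end{proof}

In high degree there are no Mori dream points at all.

\begin{corollary}
\label{cor:none}
A very general hypersurface $X\subseteq\pp^{n+1}$ of dimension $n\geq2$
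and degree $d\geq2n+2$ has no Mori dream point.
\end{corollary}

\begin{proof}
By Lemma~\ref{point} it is enough to show that $\Sigma(X,H)$ is empty,
where $H$ is the hyperplane class. By Theorem~\ref{spread}, the pairs
$(X,p)$ with $p\in\Sigma(X,H)$ form a countable union of closed
subvarieties of the universal smooth hypersurface. Suppose that one of
them, say $W$, dominates $|\Osh(d)|$.

By Roitman's theorem $\CH_0(X)$ is torsion free, so all points of
$\Sigma(X,H)$ are rationally equivalent. Chen, Lewis and Sheng~\cite{CLS}
proved that no two distinct points of a very general hypersurface of
degree $d\geq2n+2$ are rationally equivalent. Hence $W$ has degree one
over $|\Osh(d)|$. On the other hand, the universal hypersurface in
$\pp^{n+1}\times|\Osh(d)|$ is a projective bundle over $\pp^{n+1}$, and
its Chow ring is generated by the two hyperplane classes. Thus the degree
of the closure of $W$ over $|\Osh(d)|$ is divisible by $d$, a
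contradiction.
\end{proof}

Our last example shows that special points of special hypersurfaces behave
differently, so that Theorem~\ref{main:thm}\,(ii) cannot be extended to
all points.

\begin{example}
Let $n\geq3$, $d\geq3$, and let $X\subseteq\pp^{n+1}$ be the smooth
hypersurface
\[
 x_0^{d-1}x_1+x_1^d+x_2^d+\dots+x_{n+1}^d=0 .
\]
The coordinate $x_1$ has order $d$ at $p=[1:0:\dots:0]$. The argument of
Proposition~\ref{regular}, with $x_1$ in bidegree $(1,d)$, gives
\[
 \gr S\simeq\cc[x_0,\dots,x_{n+1}]/
 \langle x_0^{d-1}x_1+x_2^d+\dots+x_{n+1}^d\rangle ,
\]
so $p$ is a Mori dream point. The relation $H^n=d\,[p]$ required by
Theorem~\ref{main:thm}\,(i) is visible here, since a general tangent line
at $p$ meets $X$ only at $p$. If $d\geq n+2$, the blowing-up of the same
hypersurface at a very general point has non-finitely generated Cox ring.
\end{example}

\end{document}
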